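\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,urlcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cc}{\widehat{\C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Poly}{Poly}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem*{Principle}{Two Variable Principle}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
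\theoremstyle{remark}
\newtheorem*{remark}{\textsc{Remark}}
\numberwithin{equation}{section}

\newcounter{stepctr}
\newcommand{\step}[1]{\par\smallskip\refstepcounter{stepctr}\textit{Step \thestepctr: #1. }\ignorespaces}

\title{Generally convergent root finders in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37F10, 37F80, 65H04}

\begin{document}

\begin{abstract}
Newton's method fails on an open set of polynomials and starting points. By a rigidity theorem of McMullen, in degrees four and higher so does every root finder that iterates a rational map in one complex variable. We prove that this obstruction disappears in dimension two. For every degree $d\ge3$ we give an explicit rational map in two complex variables, depending rationally on the polynomial, that has a superattracting fixed point at each root and converges to one of these points for an open and dense set of polynomials and starting points.

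In six variables, again independently of the degree, we construct an iteration for which the superattracting basins have full measure for every polynomial with simple roots.

Our main tool is an auxiliary variable that acts as a clock and is absorbed by a birational change of coordinates. We also show that Newton's method with step sizes of order $1/n$ is a two-variable iteration that converges almost everywhere.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Rigidity, general convergence, and the number of variables}

This paper is about root finders that iterate a single rational map. The goal is to determine how many complex variables such a map needs if it is to find a root for essentially all polynomials and essentially all starting points. Our main result is that two variables are enough in every degree, and this number cannot be lowered.

The prototype is the Newton map $N_p(z)=z-p(z)/p'(z)$ of a polynomial $p$. It can have attracting cycles other than the roots, and these persist when $p$ is perturbed. Drach and Schleicher \cite{DS} located the source of all such failures: a point outside the basins of the roots either has trivial fiber, or is eventually mapped into the filled Julia set of a polynomial-like restriction of $N_p$. So Newton's method fails on an open set only where polynomial dynamics is embedded in it.

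One would like to change the iteration so that nothing of this kind is embedded. Smale \cite{Smale} asked whether this can be done, that is, whether there is a \emph{generally convergent purely iterative algorithm}. McMullen \cite{McM} proved that in one variable there is none in any degree $d\ge4$. The reason is rigidity:
\begin{itemize}
\item a generally convergent algorithm is an algebraic family of rational maps without bifurcations;
\item apart from Latt\`es examples, the members of such a family are conformally conjugate to each other;
\item a family of this kind cannot follow four roots whose cross-ratio varies.
\end{itemize}
Doyle and McMullen \cite{DM} showed that even towers of one-variable algorithms, each fed with the output of the previous ones, cannot solve the general equation of degree six.

The evidence in several variables has pointed in the same direction. The generally convergent algorithms known to us are rigid, being conjugate to a model map that does not depend on $p$, and they use at least $d-2$ variables. The two standard non-rigid methods in $d$ variables, those of Weierstrass and of Ehrlich--Aberth, are not generally convergent \cite{RSS,GSS}. One might therefore expect McMullen's theorem to persist in every fixed dimension once the degree is large. We show that the opposite is true.

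\begin{Principle}
The rigidity obstruction to general convergence is a phenomenon of dimension one. A single auxiliary complex variable removes it in all degrees, and the roots can remain superattracting.
\end{Principle}

The auxiliary variable is a clock $s\mapsto s+1$. An orbit that has not yet found a root sees a different map at each step, and we use this to keep it from settling down. The clock itself never converges, but the product $s\cdot p(z)$ tends to zero along every orbit that converges fast to a root. With this product as the second coordinate, the roots become ordinary superattracting fixed points of an autonomous rational map.

\subsection{Statement of results on general convergence}

Let $\Poly_d\cong\C^d$ be the space of monic polynomials of degree $d$.

\begin{definition}[General convergence]
\label{Def:GC}
A \emph{purely iterative algorithm in $k$ variables} is a rational map $(p,x)\mapsto T_p(x)$ from $\Poly_d\times\C^k$ to $\C^k$. A pair $(p,x)$ is \emph{successful} if the orbit of $x$ under $T_p$ is defined for all times and converges to a point of $\C^k$ whose first coordinate is a root of $p$. The algorithm is \emph{generally convergent} if the successful pairs contain an open and dense set. It is generally convergent \emph{with full measure} if they contain an open set of full Lebesgue measure.
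\end{definition}

For $k=1$ these are the notions studied in \cite{McM} and \cite{Smale}. A fixed point of $T_p$ is called \emph{superattracting} if $T_p$ is holomorphic near it and has vanishing differential there. Convergence to such a point is at least quadratic.

\begin{MainTheorem}[General convergence in two variables]
\label{Thm:A}
Let $d\ge3$, and define $T_p(z,u)=(\tilde z,\tilde u)$ by
\[
\tilde z=\frac{(z^2-1)\bigl(zp'(z)-p(z)\bigr)+u\,p(z)^2\,(1-2/z^2)}{(z^2-1)\,p'(z)+u\,p(z)^2}\;,
\qquad
\tilde u=\bigl(u+p(z)\bigr)\frac{p(\tilde z)}{p(z)}\;.
\]
If $\alpha\notin\{0,\pm1\}$ is a simple root of $p$, then $(\alpha,0)$ is a superattracting fixed point of $T_p$. For an open and dense set of triples $(p,z,u)$, the orbit of $(z,u)$ converges to one of these fixed points.
\end{MainTheorem}

For $u=0$, the first coordinate of $T_p$ is the Newton map. Theorem~\ref{Thm:A} and McMullen's theorem together determine the minimal dimension.

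\begin{corollary}[Minimal number of variables]
\label{Cor:Min}
For every $d\ge4$, the least number of variables of a generally convergent purely iterative algorithm is two. \qed
\end{corollary}

Our second main result replaces density by full measure, and generic polynomials by all polynomials with simple roots. The number of variables is larger, but it still does not depend on the degree.

\begin{MainTheorem}[Quadratic convergence almost everywhere]
\label{Thm:B}
For every $d\ge3$ there is an explicit purely iterative algorithm $T$ in six variables with the following properties, for every $p\in\Poly_d$ with simple roots:
\begin{enumerate}
\item for each root $\alpha$, the point $(\alpha,0,0,0,0,0)$ is a superattracting fixed point of $T_p$;
\item the union of the basins of these $d$ points is open and has full measure in $\C^6$.
\end{enumerate}
\end{MainTheorem}

Since no polynomial with simple roots is excluded, Theorem~\ref{Thm:B} can be restricted to any family of polynomials. Thus every algebraic function, whatever its Galois group, is computed by one generally convergent iteration in six variables. In contrast, towers of one-variable algorithms compute only those with nearly solvable Galois group \cite{DM}.

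\begin{remark}
We do not prove that the basins in Theorem~\ref{Thm:A} have full measure. Two variables suffice for superattracting roots (Theorem~\ref{Thm:A}), and two variables suffice for full measure (Theorem~\ref{Thm:C} below). For both properties at once we only know that the minimal number is between two and six. Also, our results concern convergence; we give no bound on the time until the quadratic phase begins.
\end{remark}

\subsection{Newton's method with decreasing steps}

The main ingredient in Theorem~\ref{Thm:B} is the simplest algorithm with a clock: Newton's method in which the $n$-th step is multiplied by $1/(s+n)$. Its convergence is slow, but it takes place almost everywhere.

\begin{MainTheorem}[Newton's method with decreasing steps]
\label{Thm:C}
Let $d\ge2$.
\begin{enumerate}
\item\label{It:C1} The algorithm in two variables
\[
(z,t)\longmapsto\left(z-t\,\frac{p(z)}{p'(z)},\ \frac{t}{1+t}\right)
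\]
is generally convergent with full measure.
\item\label{It:C2} Let $p\in\Poly_d$ be arbitrary. For almost every $a\in\C$, if $p$ is replaced by $p(z)/(z-a)$ in this formula, then almost every orbit converges to $(\alpha,0)$ for some root $\alpha$ of $p$.
\end{enumerate}
\end{MainTheorem}

So Corollary~\ref{Cor:Min} also holds for general convergence with full measure.

\bigskip

\noindent
\emph{Earlier work on generally convergent root finders}.
In one variable, Newton's method is generally convergent in degree two, and McMullen \cite{McM} found an algorithm for degree three. In higher degrees his obstruction has been avoided in several ways. Shub and Smale \cite{ShSm} allow complex conjugation, so their map is not holomorphic. Sumi \cite{Sumi} chooses the step size of Newton's method at random at each step. Hubbard, Schleicher and Sutherland \cite{HSS} keep Newton's method and specify a finite set of starting points that finds all roots.

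Among holomorphic algorithms, the classical squaring of roots gives an example in $d-1$ variables. On the projective space of the algebra $\C[z]/(p)$, the squaring map is conjugate to $[u_1:\dots:u_d]\mapsto[u_1^2:\dots:u_d^2]$, and almost every orbit converges to a point from which a root can be read off. Crass \cite{Crass} constructed critically finite maps in dimension $d-2$ that commute with the symmetric group and serve the same purpose; see also Ueno \cite{Ueno}. We are not aware of an earlier generally convergent holomorphic algorithm in a number of variables independent of $d$.

Several ideas that we use are classical. Step sizes of order $1/n$ come from stochastic approximation \cite{RM}. The continuous Newton flow and its saddles are described in \cite{STW}, and Newton maps with a small constant step size are studied in \cite{FS}. The map $1-2/z^2$ in Theorem~\ref{Thm:A} is a Latt\`es map. Combining the Koebe theorem with Lebesgue density is the usual way to prove that a hyperbolic Julia set has area zero. The proofs below rely only on standard one-variable theory, as found in \cite{CG,Milnor}.

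\bigskip

\textbf{Notation.} We write $s_n=s+n$ for the clock at time $n$. The letters $c$ and $C$ denote positive constants that may change from line to line and do not depend on $n$. For a conformal density $m$ we write $\|G'(z)\|_m=|G'(z)|\,m(G(z))/m(z)$. A set is \emph{null} if it has Lebesgue measure zero.

\section{On general iterations with auxiliary variables}
\label{Sec:General}

This section contains three simple tools that are used in the proofs of the main theorems.

\begin{lemma}[Exceptional orbits]
\label{Lem:Exceptional}
Let $T$ be a dominant rational self-map of $\C^k$. The points whose orbits are not defined for all times, or meet a given algebraic hypersurface, lie in a countable union of algebraic hypersurfaces. Preimages of null sets under $T$ are null.
\end{lemma}

\begin{proof}
Outside a hypersurface, $T$ is a local biholomorphism. The preimage of a hypersurface is contained in a hypersurface.
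\end{proof}

All our maps are birationally conjugate to skew products with non-constant fiber maps, so they are dominant. We will discard exceptional orbits without further comment.

\begin{lemma}[Area estimate]
\label{Lem:Area}
Let $G$ be a rational map of $\Cc$ of degree at most $D$. If $\|G'\|_m\ge\lambda$ on a Borel set $X$, then $\area_m(X)\le D\lambda^{-2}\area_m(G(X))$.
\end{lemma}

\begin{proof}
Change variables; each point has at most $D$ preimages.
\end{proof}

The next lemma shows that a variable that converges fast enough can absorb any polynomial dynamics that runs alongside it.

\begin{lemma}[Absorbing a polynomial map]
\label{Lem:Absorb}
Let $\Psi\colon\C^k\to\C^k$ be a polynomial map of degree at most $M\ge1$. Consider a rational skew product $(w,\xi)\mapsto(\tilde w,\Psi(\xi))$, and let $T$ be the same map in the coordinates $(w,\Xi)=(w,p(w)\,\xi)$. Let $\alpha$ be a simple root of $p$. If $(\tilde w-\alpha)/(w-\alpha)^{M+1}$ is holomorphic in $(w,\Xi)$ near $(\alpha,0)$, then $(\alpha,0)$ is a superattracting fixed point of $T$.
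\end{lemma}

\begin{proof}
The first component of $T$ equals $\alpha$ up to second order. With $P=p(w)$, the other components are
\[
p(\tilde w)\,\Psi(\Xi/P)=\frac{p(\tilde w)}{P^M}\cdot P^M\Psi(\Xi/P)\;.
\]
The first factor is holomorphic and vanishes at $(\alpha,0)$ by hypothesis. So does the second, because it is a homogeneous polynomial of degree $M$ in $(P,\Xi)$.
\end{proof}

\section{Newton's method with decreasing steps (Theorem~\ref{Thm:C})}
\label{Sec:Slow}

Let $f$ be a non-constant rational function with $f(\infty)=\infty$. A \emph{saddle} of $f$ is a critical point that is neither a zero nor a pole. We call $f$ \emph{generic} if all its saddles are simple critical points and their images have pairwise different arguments. Set
\[
F_t(z)=z-t\,\frac{f(z)}{f'(z)}\;.
\]
This map fixes all zeros and poles of $f$, so it is not constant. Fix $s\in\C\sm\{0,-1,-2,\dots\}$, put $t_n=1/s_n$, and consider orbits $z_{n+1}=F_{t_n}(z_n)$. An orbit may be started at any time.

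\begin{proposition}[Almost every orbit converges]
\label{Prop:Slow}
If $f$ is generic, then for almost every $z_0$ the orbit converges to a zero $\alpha$ of $f$. If all zeros of $f$ are simple, then for almost every $z_0$ the sequence $n(z_n-\alpha)$ has a finite non-zero limit.
\end{proposition}

The idea is that an orbit can fail to converge only by returning to the saddles infinitely often, while all critical orbits leave the saddles and converge.

\subsection{Local estimates}

Near a saddle $\beta$, choose a coordinate $\omega$ with $f=f(\beta)\exp(\omega^2)$, and write $w=\omega^2$. Choose $\eta>0$ so small that the \emph{saddle disks} $D_\beta=\{|w|<\eta\}$ are compactly contained in the domains of these coordinates, and that the arguments of the values $f(\beta)$ differ by more than $3\eta$ modulo $2\pi$. Put $\Delta_t=\log\bigl((f\circ F_t)/f\bigr)$.

\begin{lemma}[One step]
\label{Lem:OneStep}
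As $t\to0$, the following estimates hold uniformly.
\begin{enumerate}
\item Outside the saddle disks, $\Delta_t=-t+O(|t|^2)$.
\item In a saddle disk, where $|w|\ge|t|/2$,
\[
\Delta_t=-t+\frac{t^2}{4w}+O\bigl(|t|^2|w|^{-1/2}\bigr)\;.
\]
\item In the coordinate $\zeta=\sqrt n\,\omega$, and for each fixed $j$, the maps $F_{t_{n+j}}$ converge to $g(\zeta)=\zeta-1/(2\zeta)$ locally uniformly on $\C\sm\{0\}$ as $n\to\infty$.
\item For large $n$, all critical values of $F_{t_n}$ lie in the saddle disks and satisfy $w=(-2+o(1))/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_*\in\Cc$ be a point that is not a saddle; it may be a zero or a pole. The function $f(F_t(z))/f(z)$ is holomorphic in $(z,t)$ near $(z_*,0)$. At $t=0$ its value is $1$ and its $t$-derivative is $-1$. By compactness this gives (1).

In a saddle disk, the vector field $(f/f')\,\partial_z$ equals $(2\omega)^{-1}\partial_\omega$. Therefore $F_t$ has the form
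\[
\omega\longmapsto\omega-\frac{t}{2\omega}+O\bigl(|t/\omega|^2\bigr)
\]
wherever $|t/\omega|$ is small. Squaring gives (2), and rescaling gives (3).

Outside the saddle disks, $F_t$ tends to the identity and has no critical points for small $t$. In $D_\beta$, the derivative $F_t'$ has one double pole, at $\beta$, and it is close to $1$ on $\partial D_\beta$. So it has exactly two zeros in $D_\beta$; the point $\beta$ itself is a simple pole of $F_t$. By (3), these zeros converge in the coordinate $\zeta$ to the critical points $\pm i/\sqrt2$ of $g$. There $g^2=-2$, and (4) follows.
\end{proof}

\subsection{Critical orbits converge}

The sector $\{f(\beta)e^w:\Re w<0,\ |\Im w|<2\eta\}$ contains no critical value of $f$. Two components of its preimage have $\beta$ on their boundary; we call them the \emph{sheets below $\beta$}. On each sheet, $w$ is a conformal coordinate, and it agrees with the one above on $D_\beta$. The sheets below $\beta$ do not meet the other saddle disks.

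\begin{lemma}[Sheets are traps]
\label{Lem:Trap}
Let $n$ be large and let $z_n\in D_\beta$ satisfy $|w_n|\le\eta/2$ and $\Re w_n\le-|t_n|$. Then for all $k\ge n$ the point $z_k$ lies in the same sheet and satisfies $\Re w_k\le-|t_k|$. The orbit converges to a zero of $f$.
\end{lemma}

\begin{proof}
Suppose that $\Re w_k\le-|t_k|$ and $|\Im w_k|\le\eta$. Apply Lemma~\ref{Lem:OneStep} to $t=\tau t_k$ for $0\le\tau\le1$. It shows that the path $F_{\tau t_k}(z_k)$ stays in the sheet, and that
\[
\Re w_{k+1}\le\Re w_k-\frac{|t_k|}2\;,\qquad
|\Im w_{k+1}-\Im w_k|\le|\Im t_k|+\frac{C|t_k|^2}{\min(|w_k|,1)}\;.
\]
As long as this applies, we have $|w_k|\ge\frac12\sum_{j=n}^k|t_j|$. Hence $|w_k|\ge c(k-n+1)/n$ for $k\le2n$, and $|w_k|\ge c$ for $k>2n$. Since $\Im t_k=O(k^{-2})$, the total change of $\Im w_k$ is $O(n^{-1}\log n)$, which is less than $\eta/2$. So the assumptions hold for all $k$ by induction. Finally $\Re w_k\to-\infty$, because $\sum|t_k|=\infty$.
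\end{proof}

\begin{lemma}[Only a thin strip survives a saddle]
\label{Lem:Strip}
There are numbers $\delta_n\to0$ with the following property. If $n$ is large and $z_n$ lies in a saddle disk, with $|\zeta|\le2$ and $|\Im\zeta|\ge\delta_n$ in the coordinate $\zeta=\sqrt n\,\omega$, then the orbit converges to a zero of $f$.
\end{lemma}

\begin{proof}
Fix $\delta>0$. The map $g$ preserves the upper and the lower half plane, and it has no fixed point in $\C$. By the Denjoy--Wolff theorem, its iterates tend to $\infty$ uniformly on $K=\{|\zeta|\le2,\ |\Im\zeta|\ge\delta\}$. Since $g(\zeta)^2=\zeta^2-1+1/(4\zeta^2)$, there is a $j$ such that the $j$-th iterate of $g$ maps $K$ into $\{\Re\zeta^2\le-2\}$. By Lemma~\ref{Lem:OneStep}~(3), for large $n$ every orbit that starts in $K$ at time $n$ satisfies the hypothesis of Lemma~\ref{Lem:Trap} at time $n+j$. Since $\delta$ was arbitrary, the claim follows.
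\end{proof}

\subsection{Proof of Proposition~\ref{Prop:Slow} and Theorem~\ref{Thm:C}}

\begin{proof}[Proof of Proposition~\ref{Prop:Slow}]
Fix a large time $n_0$ and put $\Phi_n=F_{t_{n-1}}\circ\dots\circ F_{t_{n_0}}$. Let $E\subset\C$ be the set of points at time $n_0$ whose orbits neither converge to a zero of $f$ nor land on a pole of $f$. Only countably many orbits land on poles, so it suffices to show that $E$ has no Lebesgue density point.

Let $z\in E$. By Lemma~\ref{Lem:OneStep}, we have $\Re\Delta_{t_n}\le-|t_n|/3$ everywhere except on the parts of the saddle disks where $|w|<|t_n|/2$. An orbit that eventually avoids these parts has $f(z_n)\to0$. Its steps then tend to zero, so it converges to a zero of $f$. Hence there is a saddle $\beta$ such that, for infinitely many $n$, the point $\Phi_n(z)$ lies in $D_\beta$ and has coordinate $|\zeta_n|\le1$. We consider only these $n$. By Lemma~\ref{Lem:Strip}, $|\Im\zeta_n|<\delta_n$.

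By Lemmas~\ref{Lem:OneStep}~(4) and \ref{Lem:Trap}, every critical value of $\Phi_n$ lies in a sheet and satisfies $\Re w\le-|t_n|$. Those in $D_\beta$ thus have $|\Im\zeta|\ge0.9$. So the disk $\{|\zeta-\zeta_n|<1/2\}$ contains none of them, and there is a univalent inverse branch $\psi_n$ of $\Phi_n$ on this disk with $\psi_n(\zeta_n)=z$. It omits $\infty$ and the zeros of $f$, as these are fixed points outside the disk. In particular, the numbers $r_n=|\psi_n'(\zeta_n)|$ are bounded.

By the Koebe theorems, the image of $\{|\zeta-\zeta_n|<1/4\}$ contains the round disk $B(z,r_n/16)$, and $|\psi_n'|\le12r_n$ on $\{|\zeta-\zeta_n|<1/4\}$. Lemma~\ref{Lem:Strip} now gives
\[
\area\bigl(E\cap B(z,r_n/16)\bigr)\le C\delta_nr_n^2\;.
\]
If $r_n\to0$ along a subsequence, then $z$ is not a density point of $E$. Otherwise, $E$ is null in a fixed disk around $z$. This proves the first claim.

Near a simple zero $\alpha$ we have
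\begin{equation}
\label{Eq:NearZero}
z_{n+1}-\alpha=(z_n-\alpha)\bigl(1-t_n+O(|t_n|\,|z_n-\alpha|)\bigr)\;.
\end{equation}
For an orbit that converges to $\alpha$, this first gives $z_n-\alpha=O(n^{-1/2})$. The error terms are then summable, so $n(z_n-\alpha)$ converges. The limit is non-zero unless the orbit lands on $\alpha$, which happens for countably many orbits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:C}]
If $t=1/s$, then $t/(1+t)=1/(s+1)$, so we are in the setting of Proposition~\ref{Prop:Slow}.

(1) The polynomials with $d-1$ distinct critical values form a non-empty Zariski open set. The ratio of two distinct critical values is a non-constant M\"obius function of the constant term of $p$. So almost every $p$ is generic and has simple roots, and by Fubini's theorem almost every triple $(p,z,t)$ is successful. A successful orbit of such a $p$ enters the region where $z$ is near a root, $|t|$ is small and $|\arg t|<\pi/4$. By \eqref{Eq:NearZero}, all orbits in this region converge, also for nearby polynomials. So these triples are interior points of the successful set.

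(2) Let $f_a=p/(z-a)$, where $a$ is neither a root of $p$ nor a critical value of $N_p$. The saddles of $f_a$ are the solutions $\beta_j(a)$ of $N_p(z)=a$. They are simple, and they depend holomorphically on $a$. Since $f_a'$ vanishes at $\beta_j(a)$,
\[
\frac{d}{da}\log f_a(\beta_j(a))=\frac1{\beta_j(a)-a}\;.
\]
These derivatives are pairwise different. So the ratio of two critical values is nowhere locally constant, and it is real only on a null set. Hence $f_a$ is generic for almost every $a$.
\end{proof}

\section{Proof of general convergence in two variables (Theorem~\ref{Thm:A})}
\label{Sec:Two}

The plan is as follows. Far from the roots, the variable $z$ follows a Latt\`es map and searches the sphere. In small disks around the roots, which shrink as the clock advances, it is captured by Newton's method. If an open set of orbits were never captured, then it would give a normal family, and we will show that such a family would have to expand.

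\subsection{Search and capture}

Let $L(z)=1-2/z^2$ and $q(z)=z^2-1$. The critical orbits of $L$ are $0\mapsto\infty\mapsto1\mapsto-1\mapsto-1$, and its Julia set is $\Cc$. Its fixed points are $-1$, with multiplier $-4$, and $1\pm i$. A direct computation gives
\begin{equation}
\label{Eq:Lattes}
\frac{L'(z)^4\,(z^2-1)^3}{(L(z)^2-1)^3}=-4\;.
\end{equation}
So $L$ expands the density $m_0(z)=|z^2-1|^{-3/4}$ by the factor $\sqrt2$.

In the coordinates $(z,s)$ with $u=s\,p(z)$, the map $T_p$ becomes the skew product $(z,s)\mapsto(F_s(z),s+1)$, where in this section
\begin{equation}
\label{Eq:Fs}
F_s=\frac{q\,(zp'-p)+sp^3L}{q\,p'+sp^3}=\frac{N_p+vL}{1+v}\;,\qquad v=\frac{sp^3}{q\,p'}\;.
\end{equation}
Let $\alpha\notin\{0,\pm1\}$ be a simple root. In the original coordinates,
\[
\tilde z-\alpha=\frac{q\,\bigl((z-\alpha)p'-p\bigr)+u\,p^2\,(L-\alpha)}{q\,p'+u\,p^2}\;,
\]
and this is divisible by $(z-\alpha)^2$ near $(\alpha,0)$. By Lemma~\ref{Lem:Absorb} with $M=1$, the point $(\alpha,0)$ is a superattracting fixed point.

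Call $p$ \emph{admissible} if its roots are simple and different from $0$, $\pm1$ and $1\pm i$. The next two lemmas hold locally uniformly in the admissible polynomial $p$.

\begin{lemma}[Capture]
\label{Lem:Capture}
There is a $c_0>0$ such that, if $|s|$ is large, $\Re s>0$, and $|z-\alpha|<c_0|s|^{-1/2}$ for a root $\alpha$, then the orbit converges to the fixed point $(\alpha,0)$ of $T_p$.
\end{lemma}

\begin{proof}
By \eqref{Eq:Fs}, we have $|F_s(z)-\alpha|\le C\bigl(|z-\alpha|^2+|s|\,|z-\alpha|^3\bigr)\le|z-\alpha|/2$ if $c_0$ is small. So the hypothesis persists, $z_n$ tends to $\alpha$ exponentially fast, and $u_n=s_np(z_n)\to0$.
\end{proof}

\begin{lemma}[Search]
\label{Lem:Search}
For large $|s|$, the point $F_s(z)\in\Cc$ depends holomorphically on $(p,z)$ for $z\in\Cc$, and $F_s(-1)=-1$. For every small $\eps>0$, we have $F_s\to L$ and $\|F_s'\|_{m_0}\to\sqrt2$ as $s\to\infty$, uniformly outside the $\eps$-neighborhood of the roots.
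\end{lemma}

\begin{proof}
Near the roots we have $N_p\ne L$, so $N_p+vL$ and $1+v$ have no common zero there. Outside the $\eps$-neighborhood of the roots, using $d\ge3$,
\[
|F_s-L|=\left|\frac{q\,(zp'-p-p'L)}{q\,p'+sp^3}\right|\le\frac{C}{|s|}\cdot\frac{|z^2-1|}{|z|^2(1+|z|)^4}\;.
\]
This gives the holomorphic dependence, and the convergence $F_s\to L$ in the spherical metric. It also shows that at each of the points $0$, $\pm1$ and $\infty$, the map $F_s$ has the same value and the same local degree as $L$. By Hurwitz's theorem, $F_s$ takes these values nowhere else near these four points.

Consequently the function $F_s'^{\,4}\,(z^2-1)^3/(F_s^2-1)^3$ is holomorphic near the four points. Away from them it tends to $-4$ by \eqref{Eq:Lattes}. By the maximum principle it tends to $-4$ near them as well. Its absolute value is $\|F_s'\|_{m_0}^4$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:A}}

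Let $\mathcal B$ be the set of triples with $p$ admissible whose orbits are defined and converge to one of the points $(\alpha,0)$. It is open, because these fixed points are attracting and move holomorphically with $p$. Suppose that a non-empty open set $W$ is disjoint from $\mathcal B$. We work in the coordinates $(p,z,s)$.

\setcounter{stepctr}{0}
\step{a normal family}
By Lemma~\ref{Lem:Exceptional}, we can choose a \emph{base point} $(p,z^*,s)\in W$ with $p$ admissible and with the following properties. Its orbit is defined for all times, it avoids $z\in\{0,\pm1\}$, and $\partial z_n/\partial z_0\ne0$ for all $n$. Let $\alpha_1,\dots,\alpha_d$ be the roots of $p$.

Keep $s$ fixed, and let $z_n(z_0,a)$ be the orbit of $z_0$ for the translated polynomial $p(z-a)$, whose roots are $\alpha_i+a$. By Lemma~\ref{Lem:Search}, all $z_n$ are holomorphic maps from one small bidisk around $(z^*,0)$ to $\Cc$. For large $n$ they satisfy
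\begin{equation}
\label{Eq:NotCaptured}
|z_n-\alpha_i-a|\ge c\,n^{-1/2}\qquad(i=1,\dots,d)\;,
\end{equation}
since otherwise $W$ would meet $\mathcal B$ by Lemma~\ref{Lem:Capture}. As $d\ge3$, the $z_n$ form a normal family by Montel's theorem. Let $\mathcal L$ be the set of all limit functions of the sequence $(z_n)$. It is compact in the topology of locally uniform convergence.

\step{the function $L(\alpha_i+a)$ is not a limit}
\label{St:NotLimit}
If $\phi\in\mathcal L$ is not identically equal to one of the functions $\alpha_l+a$, then $L\circ\phi\in\mathcal L$ by Lemma~\ref{Lem:Search} and normality. For $j\ge1$, the function $L^j(\alpha_i+a)$ has degree $2^j$ in $a$, so it is none of the $\alpha_l+a$. Thus, if $L(\alpha_i+a)$ were in $\mathcal L$, then so would be all $L^j(\alpha_i+a)$. The iterates of $L$ would then be normal near $\alpha_i$, which is false.

\step{a dichotomy along the base orbit}
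\label{St:Dichotomy}
Let $v_n$ be the value of $v$ in \eqref{Eq:Fs} at time $n$. We claim that there are $\eps>0$ and $K<\infty$ such that, at the base point and for all large $n$,
\[
\text{either }\ |z_n-\alpha_i|\ge\eps\ \text{ for all }i,\qquad\text{or }\ |v_n|\le K\;.
\]
If not, then $z_n\to\alpha_i$ and $v_n\to\infty$ at the base point along a subsequence. By \eqref{Eq:NotCaptured} and Hurwitz's theorem, $z_n\to\alpha_i+a$ on the whole bidisk. So on any compact subset, the functions $1/v_n$ are eventually holomorphic and non-vanishing.

Pass to a further subsequence so that $z_{n+1}\to\psi\in\mathcal L$. At the base point, $\psi=L(\alpha_i)\ne\alpha_i$. Near the base point, \eqref{Eq:Fs} gives
\[
\frac1{v_n}=\frac{L(z_n)-z_{n+1}}{z_{n+1}-N(z_n)}\longrightarrow\frac{L(\alpha_i+a)-\psi}{\psi-\alpha_i-a}\;,
\]
where $N$ is the Newton map of the translated polynomial. The limit vanishes at the base point, so by Hurwitz's theorem it vanishes identically. Thus $\psi=L(\alpha_i+a)$, contrary to Step~\ref{St:NotLimit}.

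\step{the base orbit is expanding}
From now on $a=0$. Decrease $\eps$ so that the closed $\eps$-disks around the roots are disjoint and avoid $0$ and $\pm1$. For a small $\kappa>0$, define a density $m$ by
\[
m(z)=m_0(z)+\frac{\kappa}{|z-\alpha_i|}\quad\text{if }|z-\alpha_i|<\eps\;,
\]
and by $m=m_0$ elsewhere. We claim that $\|F_{s_n}'(z_n)\|_m\ge1.3$ for all large $n$. In the first case of Step~\ref{St:Dichotomy} this follows from Lemma~\ref{Lem:Search}, because $m(z_n)=m_0(z_n)$ and $m\ge m_0$.

Otherwise $z_n$ is within $\eps$ of a root $\alpha$, and $|v|\le K$ for $v=v_n$. Write $F=F_{s_n}$, $\varrho=z_n-\alpha$ and $\lambda=L(\alpha)-\alpha\ne0$. Since $|v|$ is comparable to $n|\varrho|^3$, we have $\varrho\to0$, and $\varrho^2=o(v)$ by \eqref{Eq:NotCaptured}. At the point $z_n$, the quantities $N_p-\alpha$ and $\varrho N_p'$ are $O(\varrho^2)$, and $\varrho v'=(3+o(1))v$. Differentiating $(1+v)F=N_p+vL$ and using $L-F=(L-N_p)/(1+v)$, we obtain
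\[
F-\alpha=(1+o(1))\frac{v\lambda}{1+v}\;,\qquad
\varrho F'=(3+o(1))\frac{v\lambda}{(1+v)^2}\;.
\]
Since $m(z_n)=(\kappa+o(1))/|\varrho|$, it follows that
\[
\|F'(z_n)\|_m=(3+o(1))\,\frac{|v\lambda|\;m(F)}{\kappa\,|1+v|^2}\;.
\]
There is a $v_0\in(0,1/10)$, independent of $\kappa$, such that $|v|\le v_0$ implies $|F-\alpha|<\eps$. In this case $m(F)\ge\kappa/|F-\alpha|$, so the norm is at least $(3+o(1))/|1+v|\ge2$.

If $v_0\le|v|\le K$, we use $m(F)\ge1/(1+|F|^2)$ and $|F|\le C/|1+v|$. They show that the norm is at least $c/\kappa$, with $c$ independent of $\kappa$. This exceeds $2$ if $\kappa$ is small, and the claim is proved. Hence, at the base point,
\begin{equation}
\label{Eq:Growth}
m(z_n)\left|\frac{\partial z_n}{\partial z_0}\right|\ge c\cdot1.3^{\,n}\;.
\end{equation}

\step{the contradiction}
The base orbit lies outside some fixed neighborhood of $\{\infty,1,-1\}$ for infinitely many $n$. Otherwise it would converge to $-1$ by Lemma~\ref{Lem:Search}. But $-1$ is a uniformly repelling fixed point of the maps $F_{s_n}$, and the orbit does not land there.

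For these $n$, apply the Schwarz lemma to $z_0\mapsto z_n$ as a map from a disk into $\Cc\sm\{\alpha_1,\dots,\alpha_d\}$. The hyperbolic density of the target is comparable to $1/(|\varrho|\log(1/|\varrho|))$ near a root, and to the spherical density elsewhere. With \eqref{Eq:NotCaptured}, this bounds the left side of \eqref{Eq:Growth} by $C\log n$, a contradiction. So $\mathcal B$ is dense. \qed

\section{Proof of quadratic convergence almost everywhere (Theorem~\ref{Thm:B})}
\label{Sec:Six}

We will write the slow algorithm of Theorem~\ref{Thm:C}~\eqref{It:C2} as a polynomial map in five variables. A sixth variable $w$ is reset to the output of the slow algorithm until it is close to a root, and then it converges fast enough to absorb the other five.

\subsection{Construction of the algorithm}

Put
\[
M=3d\;,\qquad b=4M\;.
\]
Let $p$ have simple roots $\alpha_1,\dots,\alpha_d$, and set $J(z)=(z-a)p'(z)-p(z)$. Define a self-map $\Psi$ of $\C^5$, with coordinates $\xi=(s,a,\sigma,x,y)$, by
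\begin{gather*}
\tilde s=s+1\;,\qquad\tilde a=a\;,\qquad\tilde\sigma=\sigma^M+3\;,\\
\tilde x=\sigma\,y^{d+1}\bigl(s\,zJ(z)-(z-a)p(z)\bigr)\;,\qquad
\tilde y=\sigma\,y^{d+1}\,s\,J(z)\;,
\end{gather*}
where $z=x/y$. This is a polynomial map of degree $M$, because $d+4\le M$. The ratio $z_n=x_n/y_n$ is an orbit of the kind studied in Section~\ref{Sec:Slow}, for $f=p/(z-a)$. It depends only on $(s_0,a,z_0)$. The variable $\sigma$ is a fast clock, whose only purpose is to make $y_n$ large.

Let $H$ be the polynomial of degree less than $bd$ with $H(w)=\alpha_i+O((w-\alpha_i)^b)$ for all $i$. Its coefficients are symmetric in the roots, so they are rational functions of $p$, regular where the roots are simple. Writing $P=p(w)$, define
\begin{equation}
\label{Eq:G}
\tilde w=\frac{H(w)+vZ}{1+v}\;,\qquad\text{where}\quad v=s^6P^b\;,\quad Z=\frac{xP}{1+yP}\;.
\end{equation}
The algorithm $T_p$ is the skew product $(w,\xi)\mapsto(\tilde w,\Psi(\xi))$, written in the coordinates $(w,P\xi)$.

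In these coordinates, $Z$ and $v/P^{b-6}=(sP)^6$ are holomorphic near $(\alpha_i,0)$. So $\tilde w-\alpha_i$ is divisible by $(w-\alpha_i)^{b-6}$, and $b-6\ge M+1$. By Lemma~\ref{Lem:Absorb}, the points $(\alpha_i,0)$ are superattracting. This proves part (1) of Theorem~\ref{Thm:B}, and it shows that the basins are open. It remains to prove that for almost every $(w_0,\xi_0)$ the sequence $w_n$ converges to a root and $p(w_n)\,\xi_n\to0$. We call such orbits \emph{captured}.

\begin{lemma}[Typical base orbits]
\label{Lem:Typical}
Almost every $\xi_0\in\C^5$ has the following properties.
\begin{enumerate}
\item There is a root $\alpha\ne a$ such that $n(z_n-\alpha)$ has a finite non-zero limit.
\item There is a $\Gamma>0$, depending only on $\sigma_0$, such that
\[
\Gamma_n:=\log|y_n|=M^n\Gamma+O\bigl((d+1)^n\bigr)\;.
\]
Moreover, $\log|\xi_n|=O(\Gamma_n)$.
\item For large $k$ and $n$, put
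\[
\beta_k=\log\bigl|p'(\alpha)\,s_k^6\,(z_k-\alpha)\bigr|\;,\qquad
\gamma_n=-\log|p(z_n)|-\sum_{k>n}b^{n-k}\beta_k\;.
\]
Then for all large $n$ we have $\gamma_n>1$, and the distance from $\log\Gamma+(n+1)\log b-\log\gamma_n$ to $(\log4)\,\Z$ is at least $n^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $p/(z-a)$ is generic for almost every $a$, so (1) follows from Proposition~\ref{Prop:Slow}.

The critical point of $\sigma^M+3$ escapes, so its filled Julia set is a hyperbolic Cantor set, which is null. Off this set, $\log|\sigma_n|=M^n\mathcal G(\sigma_0)+o(1)$, where the Green function $\mathcal G$ is positive, harmonic and non-constant. Since $J(\alpha)\ne0$, we get
\[
\Gamma_{n+1}=(d+1)\Gamma_n+M^n\mathcal G(\sigma_0)+O(\log n)\;.
\]
This gives (2) with $\Gamma=\mathcal G(\sigma_0)/(M-d-1)$.

By (1), $\beta_k=5\log k+O(1)$, so $\gamma_n=\bigl(1-\frac5{b-1}\bigr)\log n+O(1)\to\infty$. The numbers $\gamma_n$ depend only on $(s_0,a,z_0)$. Fix these data. By the Borel--Cantelli lemma, the values of $\log\Gamma$ that violate (3) for infinitely many $n$ form a null set in the real line. The preimage of this set under $\sigma_0\mapsto\log\Gamma$ is null, and Fubini's theorem completes the proof.
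\end{proof}

\subsection{The dynamics in the fibers}

Fix a point $\xi_0$ as in Lemma~\ref{Lem:Typical}; from now on constants may depend on it. Then $w_{n+1}=G_n(w_n)$, where $G_n$ is the rational map \eqref{Eq:G} at time $n$. It fixes all roots and has degree at most $(b+1)d$. We write
\[
\ell=-\log|P|\;,\qquad Y=y_nP\;,\qquad\text{so that}\quad Z=z_n\,\frac{Y}{1+Y}\;.
\]
For large $n$, we divide the $w$-sphere into four sets. At time $n$, a point is
\begin{itemize}
\item \emph{reset} if $|v|\ge n^4$;
\item \emph{regular} if $|v|<n^4$ and $|Y|\ge n^6$;
\item \emph{singular} if $|1+Y|\le e^{-\Gamma_n}$;
\item \emph{safe} if $|Y|<n^6$ and $|1+Y|>e^{-\Gamma_n}$.
\end{itemize}
A point $w$ that is not reset has $|P|\le Cn^{-2/b}$, so it is close to a unique root $\alpha_i$. We then write $\varrho=w-\alpha_i$. We use the density $m(w)=1/\dist(w,\{\alpha_1,\dots,\alpha_d\})$. All statements below are for sufficiently large $n$.

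\begin{lemma}[Safe points are captured]
\label{Lem:Safe}
If $w_n$ is safe, then its orbit is captured.
\end{lemma}

\begin{proof}
We have $\ell_n\ge\Gamma_n-6\log n$ and $|Z|\le Ce^{\Gamma_n}$. So $|w_{n+1}-\alpha_i|\le Cn^6e^{\Gamma_n}|P|^b$, and therefore $\ell_{n+1}\ge(b-2)\ell_n$. Since $\Gamma_{n+1}/\Gamma_n\to M$ and $b-2>3M$, we get $\ell_{n+1}/\Gamma_{n+1}\ge3\ell_n/\Gamma_n\ge2$. So $w_{n+1}$ is safe again, near the same root. By induction $\ell_k/\Gamma_k\to\infty$, and then $p(w_k)\,\xi_k\to0$ by Lemma~\ref{Lem:Typical}~(2).
\end{proof}

\begin{lemma}[Regular and singular steps]
\label{Lem:Regular}
At a regular point near $\alpha_i$ we have
\begin{align}
G_n-\alpha_i&=\frac{v\,(z_n-\alpha_i)}{1+v}\,\bigl(1+O(n^{-5})\bigr)\;,\label{Eq:RegValue}\\
\varrho\,G_n'&=(b+o(1))\,\frac{G_n-\alpha_i}{1+v}=(b+o(1))\,\frac{(G_n-\alpha_i)(z_n-G_n)}{z_n-\alpha_i}\;.\label{Eq:RegDer}
\end{align}
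At all regular and all singular points, $\|G_n'\|_m\ge n^{-4}$.
\end{lemma}

\begin{proof}
Differentiating $(1+v)G_n=H+vZ$ gives
\begin{equation}
\label{Eq:Diff}
(1+v)\,\varrho G_n'=\varrho H'+v\,\varrho Z'+\varrho v'\,(Z-G_n)\;.
\end{equation}
At every point that is not reset, $\varrho v'=(b+o(1))v$, and both $H-\alpha_i$ and $\varrho H'$ are $O(|v|n^{-6})$. By Lemma~\ref{Lem:Typical}~(1), we have $|z_n-\alpha_i|\ge c/n$ and $|z_n|\ge c/n$.

At a regular point, $Z-z_n$ and $\varrho Z'$ are $O(n^{-6})$. This gives \eqref{Eq:RegValue}. Moreover,
\[
Z-G_n=\frac{Z-H}{1+v}=(1+o(1))\,\frac{z_n-\alpha_i}{1+v}\;,
\]
and this has absolute value at least $cn^{-5}$. So the last term in \eqref{Eq:Diff} dominates, and $Z-G_n=(1+o(1))(z_n-G_n)$. This proves \eqref{Eq:RegDer}. Since $m(G_n)\ge1/|G_n-\alpha_i|$, we obtain $\|G_n'\|_m\ge(b+o(1))/|1+v|\ge n^{-4}$.

At a singular point, $v\to0$ and $|Z|\ge ce^{\Gamma_n}/n$. Hence $G_n-\alpha_i=(1+o(1))vZ$. Now $\varrho Z'=(1+o(1))Z/(1+Y)$, so the middle term in \eqref{Eq:Diff} dominates. Thus $\|G_n'\|_m\ge(1+o(1))/|1+Y|\ge1$.
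\end{proof}

The next lemma is where the arithmetic condition in Lemma~\ref{Lem:Typical}~(3) is used. It makes sure that an orbit on its way to a root jumps over the poles of $Z$.

\begin{lemma}[Reset points are captured]
\label{Lem:Reset}
If $w_n$ is reset, then its orbit is captured.
\end{lemma}

\begin{proof}
Since $\deg H<bd$, we have $|H|\le C(1+|P|^b)$, and so $|H/v|\le Cn^{-4}$. Moreover, $|P|\ge c/n$, so $Z=z_n+O(n^{-6})$. Therefore $w_{n+1}=z_n+O(n^{-4})$. This point is at distance comparable to $1/n$ from $\alpha$, so it is regular, and
\[
\ell_{n+1}=-\log|p(z_n)|+O(n^{-3})\;.
\]
As long as $w_k$ is regular, \eqref{Eq:RegValue} shows inductively that $|v|\le k^{-5}$ at time $k$, that $|w_{k+1}-\alpha|\le k^{-3}$, and that
\[
\ell_{k+1}=b\,\ell_k-\beta_k+O(k^{-3})\;.
\]
Solving this recursion gives
\begin{equation}
\label{Eq:Depth}
\ell_k=b^{k-n-1}\bigl(\gamma_n+O(n^{-3})\bigr)+O(\log k)\;.
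\end{equation}
Regular points satisfy $\ell_k\le\Gamma_k$, and $b>M$. So there is a first time $k>n+1$ at which $w_k$ is not regular, and \eqref{Eq:Depth} still holds at this time. The point $w_k$ is not reset, because $|w_k-\alpha|\le(k-1)^{-3}$.

Suppose that $w_k$ is singular. Then $\ell_k=\Gamma_k+o(1)$. Compare \eqref{Eq:Depth} with Lemma~\ref{Lem:Typical}~(2) and take logarithms. Since $b/M=4$, this gives
\[
\log\Gamma+(n+1)\log b-\log\gamma_n=k\log4+O(n^{-3})\;,
\]
which contradicts Lemma~\ref{Lem:Typical}~(3). So $w_k$ is safe, and Lemma~\ref{Lem:Safe} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:B}}

By Lemmas~\ref{Lem:Safe} and \ref{Lem:Reset}, an orbit that is not captured is regular or singular at all large times. Let $E_N$ be the set of points at time $N$ whose orbits are regular or singular at all times $n\ge N$. The maps $G_n$ are not constant, so by Fubini's theorem it suffices to show that $E_N$ is null for all large $N$.

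\setcounter{stepctr}{0}
\step{singular times are finite in number}
The singular set at time $k$ consists of $d$ disks, one near each root. The diameter of each is $O(e^{-\Gamma_k})$ times its distance from the root, so the $m$-area of this set is $O(e^{-2\Gamma_k})$. By Lemmas~\ref{Lem:Area} and \ref{Lem:Regular}, the points of $E_N$ that are singular at time $k$ have $m$-area at most
\[
Ce^{-2\Gamma_k}\prod_{n=N}^{k-1}(b+1)\,d\,n^8\;.
\]
This is summable in $k$, because $\Gamma_k$ grows exponentially. By the Borel--Cantelli lemma, almost every point of $E_N$ is regular at all large times. So it remains to show that, for all large $N$, the set $R_N$ of points that are regular at all times $n\ge N$ is null.

\step{regular orbits stay in annuli}
Let $(w_n)$ be the orbit of a point of $R_N$. We claim that $|\varrho_n|>n^{-1/2}$ for all $n\ge N$. If $|\varrho_n|\le n^{-1/2}$, then $v$ is small, and \eqref{Eq:RegValue} gives
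\[
\ell_{n+1}\ge b\,\ell_n-6\log n-C\ge(b-13)\,\ell_n\ge2M\ell_n\;.
\]
In particular $|\varrho_{n+1}|\le(n+1)^{-1/2}$, so the inequality persists. Then $\ell_k/\Gamma_k\to\infty$, which is impossible for a regular orbit. Thus at time $k$ the image of $R_N$ lies in $d$ annuli around the roots, of total $m$-area $O(\log k)$.

\step{regular orbits are expanding}
Let $w_n$ be near $\alpha_i$, and let $w_{n+1}$ be near $\alpha_j$. By \eqref{Eq:RegDer},
\[
\|G_n'(w_n)\|_m=(b+o(1))\,\frac{|w_{n+1}-\alpha_i|\;|w_{n+1}-z_n|}{|z_n-\alpha_i|\;|w_{n+1}-\alpha_j|}\;.
\]
We know that $|z_n-\alpha|=O(1/n)$, while $|w_{n+1}-\alpha_j|$ tends to zero and exceeds $(n+1)^{-1/2}$. Therefore the fraction tends to $1$ if $\alpha_i=\alpha_j\ne\alpha$ or if $\alpha_i\ne\alpha_j=\alpha$. In the two remaining cases it tends to $\infty$. So $\|G_n'(w_n)\|_m\ge b/2$.

Since $b=12d$, we have $(b+1)d\,(b/2)^{-2}<1/2$. By Lemma~\ref{Lem:Area} and the previous step,
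\[
\area_m(R_N)\le C\,2^{N-k}\log k
\]
for all $k>N$. Hence $R_N$ is null, and Theorem~\ref{Thm:B} is proved. \qed

\end{document}
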